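\documentclass[nofootinbib,aps,10pt]{revtex4}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{Schwinger Imprints on Primordial Spectra to All Orders in the Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A charged scalar in a constant electric field makes the primordial spectra anisotropic through its mixing with the curvature perturbation. We compute the power spectrum, and the dependence of the clock amplitude on the direction of the soft mode, for arbitrary mixing and field strength. In a strong field both reduce to closed forms. The imprint on the power spectrum saturates, and interference can suppress the power as well as enhance it.
\end{abstract}

\maketitle

\section{Introduction}
An electric field that persists during inflation creates charged pairs, mostly along its own direction~\cite{Schwinger,dS}. If the charged field mixes with the curvature perturbation $\zeta$, as in quasi-single field inflation and cosmological collider physics~\cite{QSFI}, the primordial spectra inherit this anisotropy. Chua, Ding, Wang and Zhou~\cite{Chua} pointed this out and computed the effect for a scalar in a constant field. They worked at lowest order in the mixing, and their analytic power spectrum keeps one term of a double series. That order is now well understood. The bispectrum was evaluated numerically in~\cite{WXZ}, and Qin and Xianyu~\cite{QX} found closed forms for the two- and three-point seed integrals with Whittaker modes. A different setup, with a charged inflaton, is studied in~\cite{SGF}.

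Without an electric field, strong mixing has recently been solved. Huenupi, Mu\~noz, Palma and Sypsas~\cite{HMPS} obtained the exact two-field power spectrum. Bispectra followed in~\cite{bisp,BPR}, unequal sound speeds in~\cite{HPS}, and a formulation as a connection problem in~\cite{GLR}. The work closest to ours is by Gorji and Zhu~\cite{GZ}, who solved the mixing of a graviton helicity with one massive mode carrying a chemical potential. These solutions all have two channels. In an electric field, $\zeta_{\mathbf k}$ couples to two charged modes with opposite chemical potentials, so there are three. To our knowledge this system has not been solved beyond lowest order.

In this paper we treat it to all orders. We expand the solution that controls the late-time value of $\zeta$ in Bessel functions, and the three coupled equations collapse to one scalar three-term recurrence. This gives the power spectrum \eqref{main}. Two sum rules then give the clock amplitudes \eqref{clock}. For a strong field we evaluate both in closed form, in \eqref{strong} and \eqref{strongclock}. The Schwinger imprint turns out to be the pair number, plus an interference term, multiplied by a conversion probability. Perturbation theory fails at a mixing much smaller than the late-time mass of the charged field.

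Bessel series are classical~\cite{Watson}, and the use of monodromy to constrain scattering data is familiar from black hole physics~\cite{CLMR}. What is new here is the reduction of the three-channel problem and the results it yields.

Section~\ref{model} sets up the model, and Section~\ref{crossing} gives an intuitive picture. The power spectrum is derived in Section~\ref{power} and the bispectrum in Section~\ref{bis}. We conclude in Section~\ref{concl}. The longer steps are in the appendices.

\section{Model}\label{model}
We set $H=1$, so that $a=-1/\tau$, and write $\varphi=\sqrt{2\epsilon}M_{\rm pl}\zeta$ and $\delta\sigma=(\sigma_1+i\sigma_2)/\sqrt2$. The quadratic Lagrangian used for the tree-level spectra in~\cite{Chua} is
\begin{align}\label{L2}
\mathcal L_2=\frac{a^2}{2}\big[(\partial_\tau\varphi)^2-(\nabla\varphi)^2\big]
+a^2\Big[|\partial_\tau\delta\sigma|^2-\Big|\Big(\nabla+\frac{i\cE\hat{\mathbf z}}{\tau}\Big)\delta\sigma\Big|^2-a^2m^2|\delta\sigma|^2\Big]
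+\lambda a^3\sigma_1\partial_\tau\varphi~.
\end{align}
In the notation of that paper, $\cE=e_0E/H^2$ and $\lambda=c_2/(\sqrt\epsilon M_{\rm pl}H)$. As there, the background is prescribed, the mixing breaks the $U(1)$ symmetry, and fluctuations of the gauge field are left out. The word ``exact'' below refers to \eqref{L2}. We take $\lambda\neq0$.

Let $x=-k\tau$, let a prime denote $d/dx$, and define $\gamma=\cE k_z/k=\cE\cos\theta$. The Fourier modes obey
\begin{align}
&\big[x^{-2}(\varphi'-\lambda\sigma_1/x)\big]'+x^{-2}\varphi=0~,\nonumber\\
&\mathcal O\sigma_1-\frac{2\gamma}{x}\,i\sigma_2=-\frac{\lambda}{x}\varphi'~,\qquad
\mathcal O\, i\sigma_2-\frac{2\gamma}{x}\sigma_1=0~,\qquad
\mathcal O\equiv\partial_x^2-\frac2x\partial_x+1+\frac{m^2+\cE^2}{x^2}~.
\end{align}
As in~\cite{GZ}, we trade $\varphi$ for its momentum:
\begin{align}
\chi=(\chi_0,\chi_1,\chi_2)=\frac1x\Big(\varphi'-\frac{\lambda\sigma_1}{x},\ \sigma_1,\ i\sigma_2\Big)~,\qquad \varphi=\chi_0-x\chi_0'~.
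\end{align}
The equations become a three-channel Coulomb problem,
\begin{align}\label{eom}
\chi''+\Big(1+\frac{\mathsf B}{x}+\frac{\mathsf C}{x^2}\Big)\chi=0~,\qquad
\mathsf B=\begin{pmatrix}0&\lambda&0\\ \lambda&0&-2\gamma\\0&-2\gamma&0\end{pmatrix},\qquad
\mathsf C={\rm diag}(0,C_1,C_2)~,
\end{align}
with $C_2=m^2+\cE^2-2$ and $C_1=C_2+\lambda^2$. We assume $C_j>-2$, so that $\sigma_1$ and $\sigma_2$ decay at late times, and write $\nu_j=\sqrt{C_j-1/4}$. The Wronskian $W[\chi,\tilde\chi]=\chi\cdot\tilde\chi'-\chi'\cdot\tilde\chi$ is conserved. It is the canonical symplectic form, up to a constant factor.

Let $e_0,e_1,e_2$ be the standard basis and $w=\mathsf Be_1=(\lambda,0,-2\gamma)$. The eigenvalues of $\mathsf B$ are $b_\pm=\pm2\Lambda$ and $b_\perp=0$, with
\begin{align}
\Lambda=\sqrt{\gamma^2+\lambda^2/4}~,\qquad
e_\pm=\frac1{\sqrt2}\Big(\frac{w}{2\Lambda}\pm e_1\Big)~,\qquad
e_\perp=\frac{(2\gamma,0,\lambda)}{2\Lambda}~.
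\end{align}
The three Bunch-Davies modes are $\chi^{(\alpha)}/\sqrt{2k^3}$, where
\begin{align}\label{BD}
\chi^{(\alpha)}=e^{ix}x^{ib_\alpha/2}\big[e_\alpha+O(1/x)\big]~,\qquad
W[\bar\chi^{(\alpha)},\chi^{(\beta)}]=2i\delta_{\alpha\beta}~,\qquad W[\chi^{(\alpha)},\chi^{(\beta)}]=0~.
\end{align}
By the standard theory of irregular singular points~\cite{Wasow}, this asymptotic form holds throughout $0\le\arg x\le\pi$.

At $x=0$ the Frobenius exponents are $0$, $1$ and $\frac12\pm i\nu_j$. Every solution is therefore $O(x^{-1+\delta})$ for some $0<\delta<1$. The first row of \eqref{eom} then gives $\chi_0'=O(x^{-1+\delta})$, so $\varphi(0)=\chi_0(0)$ exists. All correlators with one leg at the end of inflation are contained in
\begin{align}\label{K}
K(x)=\sum_\alpha d_\alpha\chi^{(\alpha)}(x)~,\qquad d_\alpha=\overline{\chi^{(\alpha)}_0(0)}~.
\end{align}
In particular, relative to the single-field value $P_\zeta^{(0)}=H^2/(8\pi^2\epsilon M_{\rm pl}^2)$,
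\begin{align}\label{Rdef}
R\equiv P_\zeta(\mathbf k)/P^{(0)}_\zeta=K_0(0)=|d_\perp|^2+|d_+|^2+|d_-|^2~.
\end{align}

\section{The Level Crossing}\label{crossing}
A simple picture explains what to expect for $\cE\gg1$ and $\mathbf k$ close to the $z$ axis. This section is heuristic, and no later derivation uses it.

The variable $x$ is the physical momentum. One of the two charged modes has physical frequency close to $|x-\cE|$, and pairs are created when $x\simeq\cE$. As $x$ decreases further, the frequency of the created particle rises while that of $\varphi$, which equals $x$, falls. They cross at $x=\cE/2$.

In terms of $x$, the two levels there have coupling $\lambda/(\sqrt2\,\cE)$ and their detuning is swept at the rate $4/\cE$. The Landau-Zener formula~\cite{LZ} gives the conversion probability $1-e^{-\pi\lambda^2/4\cE}$. The true expansion parameter should thus be $\lambda^2/\cE$, rather than $\lambda^2/C_1\sim\lambda^2/\cE^2$.

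The created state is squeezed, so the result should also depend on the phase accumulated after creation. Twice this phase is $2[\int_{\cE/2}^{\cE}(\cE/x-1)dx+\cE/2]=2\cE\ln2$.

\section{Power Spectrum}\label{power}
We first construct two real solutions of \eqref{eom}. Let $S_l(x)=xj_l(x)$, with $S_{-1}=\cos x$. These functions satisfy
\begin{align}\label{S}
x^2(S_l''+S_l)=l(l+1)S_l~,\qquad (2l+1)S_l/x=S_{l-1}+S_{l+1}~.
\end{align}
Define
\begin{align}
P(l)=\frac{2l+1}{l(l+1)+C_1}~,\qquad
Q(l)=(2l+1)\bigg[\frac{\lambda^2}{l(l+1)}+\frac{4\gamma^2}{l(l+1)+C_2}\bigg]~.
\end{align}
For $s=0$ or $s=-1$, define real sequences by
\begin{align}\label{rec}
u_0=0~,\quad v_0=1~,\qquad
u_{n+1}=u_n+P(2n+1+s)\,v_n~,\qquad
v_{n+1}=v_n-Q(2n+2+s)\,u_{n+1}~.
\end{align}
Quantities with $s=-1$ will carry a tilde. They are needed only for the bispectrum, where $C_j>1/4$. We claim that
\begin{align}\label{series}
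\psi=e_0S_s-\lambda\sum_{n\ge0}(-1)^nv_n\big[P(l)S_l\big]_{l=2n+1+s}\,e_1
-\lambda\sum_{n\ge1}(-1)^nu_n\bigg[(2l+1)\Big(\frac{\lambda e_0}{l(l+1)}-\frac{2\gamma e_2}{l(l+1)+C_2}\Big)S_l\bigg]_{l=2n+s}
\end{align}
solves \eqref{eom}. The coefficients are bounded (Appendix~\ref{appA}) and $S_l(x)$ decays factorially in $l$, so the series is entire and can be differentiated term by term.

To verify the claim, write $\psi=\sum_lf_lS_l$ and multiply \eqref{eom} by $x$. By \eqref{S} the equation holds if
\begin{align}
g_{l-1}+g_{l+1}+\mathsf Bf_l=0~,\qquad g_l\equiv\frac{l(l+1)+\mathsf C}{2l+1}f_l~,\qquad g_{s-1}=g_s=0~.
\end{align}
For \eqref{series} we have $g_{2n+s}=(-1)^{n+1}\lambda u_nw$ and $g_{2n+1+s}=(-1)^{n+1}\lambda v_ne_1$. The key point is that $\mathsf B$ maps $e_1$ to $w$, and maps the whole $(e_0,e_2)$ plane onto $e_1$. The condition at $l=s$ is then $v_0=1$. The conditions at $l=2n+1+s$ and $l=2n+2+s$ are the two recurrences in \eqref{rec}.

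Now take $s=0$. Near the origin $\psi=(x+O(x^3),O(x^2),O(x^3))$. Evaluating the Wronskian as $x\to0$ gives $W[\chi,\psi]=\chi_0(0)$ for every solution $\chi$. Expanding $\psi$ in the basis \eqref{BD} and its conjugate, we find
\begin{align}\label{ImK}
\psi={\rm Im}\,K~.
\end{align}
The $d_\alpha$ can therefore be read off from \eqref{series} at large $x$. Appendix~\ref{appA} shows that
\begin{align}\label{betaD}
\beta=\lim_{n\to\infty}n^{-2i\Lambda}(v_n+2i\Lambda u_n)~,\qquad
D=1-\lambda^2C_2\sum_{n\ge1}\frac{(4n+1)\,u_n}{2n(2n+1)\,[2n(2n+1)+C_2]}
\end{align}
converge, with errors $O(1/n)$ and $O(1/n^2)$, and that
\begin{align}\label{d}
d_\perp=\frac\gamma\Lambda D~,\qquad
d_+=\frac{i\lambda}{2\sqrt2}\,2^{-i\Lambda}\Gamma(i\Lambda)e^{-\pi\Lambda/2}\beta~,\qquad
d_-=e^{\pi\Lambda}\bar d_+~.
\end{align}
Inserting these in \eqref{Rdef} and using $|\Gamma(i\Lambda)|^2=\pi/(\Lambda\sinh\pi\Lambda)$, we obtain the exact power spectrum
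\begin{align}\label{main}
\boxed{\,R=\frac{\gamma^2}{\Lambda^2}D^2+R_\parallel~,\qquad
R_\parallel=\frac{\pi\lambda^2}{4\Lambda}\coth(\pi\Lambda)\lim_{n\to\infty}\big(v_n^2+4\Lambda^2u_n^2\big)\,}~.
\end{align}
It holds for every $\lambda$, $\cE$ and $\theta$. The relation $C_1-C_2=\lambda^2$ was not used, so any mass splitting between $\sigma_1$ and $\sigma_2$ is allowed.

At $\gamma=0$ the field $\sigma_2$ decouples, and \eqref{main} represents the two-field spectrum of~\cite{HMPS},
\begin{align}
R_0(\lambda,\nu_1)=\left|\frac{\Gamma(\frac34+\frac{i\nu_1}2)\Gamma(\frac34-\frac{i\nu_1}2)}{\Gamma(\frac34+\frac{i(\lambda+\nu_1)}2)\Gamma(\frac34+\frac{i(\lambda-\nu_1)}2)}\right|^2~.
\end{align}
As a check, take $C_1=0$ and small $\lambda$. Then $u_n\simeq\sum_{j\le2n}1/j$ and $|\beta|^2\simeq1+\pi^2\lambda^2/12$. Hence $R\simeq1+\pi^2\lambda^2/6$, which agrees with $R_0=\sinh(\pi\lambda)/(\pi\lambda)$.

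When $m^2+\cE^2=2$, we have $D=1$ and the recurrence is the two-field one with mixing $2\Lambda$. The full angular dependence is then $R=[4\gamma^2+\lambda^2R_0(2\Lambda,\nu_1)]/(4\Lambda^2)$.

The case of most interest is a strong field. Write $\nu=\nu_2=\sqrt{m^2+\cE^2-9/4}$ and
\begin{align}
g=\frac{\lambda^2}{4\nu}\simeq\frac{\lambda^2}{4\cE}~,\qquad
\xi=2(\nu-|\gamma|)\simeq\frac{m^2+\cE^2\sin^2\theta}{\cE}~,\qquad \cN=e^{-\pi\xi}~.
\end{align}
Here $\cN$ is the Schwinger pair number of the mode. In Appendix~\ref{appB} we solve \eqref{rec} for $\nu\to\infty$, uniformly for bounded $g$ and $\xi$. The result is $D\to e^{-\pi g/2}$ and $R_\parallel=(1-e^{-\pi g})\,T\,[1+o(1)]$, where
\begin{align}
T&=1+2\cN-2\sqrt{\cN(1+\cN)}\cos\Phi~,\label{T}\\
\Phi&=2\nu\ln2+\Big(\frac\xi2-g\Big)\ln\frac\nu2+2\arg\Gamma\Big(1+\frac{ig}2\Big)-\arg\Gamma\Big(\frac12+\frac{i\xi}2\Big)~.\label{Phi}
\end{align}
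Therefore
\begin{align}\label{strong}
\boxed{\,R=1+2\big(1-e^{-\pi g}\big)\Big[\cN-\sqrt{\cN(1+\cN)}\cos\Phi\Big]+o(1)\,}~.
\end{align}
Both the conversion probability and the leading phase agree with Section~\ref{crossing}. Appendix~\ref{appC} checks \eqref{T} and \eqref{Phi} at $g=0$ by an independent calculation. The formula has three consequences.
\begin{itemize}
\item \emph{The imprint saturates.} For $m^2\ge0$ we have $\cN\le1+o(1)$, so in this limit
\begin{align}
3-2\sqrt2\le R\le3+2\sqrt2~.
\end{align}
Both ends are approached for $\xi\to0$ and large $g$. Lowest-order perturbation theory replaces $1-e^{-\pi g}$ by $\pi g$. It fails at $\lambda^2\sim\cE$, and can even give a negative power spectrum.
\item \emph{Interference dominates when pairs are rare.} For $\cN\ll1$ the leading term of \eqref{strong} scales as $\sqrt\cN$, with half the Schwinger exponent. It oscillates with the field strength, so the power along the field can be lower than the power across it.
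\item \emph{The imprint lies in two narrow cones,} $\sin^2\theta\lesssim1/\cE$. At fixed $m$ and $\lambda$ we have $g\to0$ and $R\to1$ even on the axis. The exponential rise with $E$ reported in~\cite{Chua} therefore cannot continue.
\end{itemize}

\section{Bispectrum}\label{bis}
We now take $C_j>1/4$, so that $\nu_1>\nu_2>0$. The cubic vertex of~\cite{Chua} is $\mathcal L_3=\hat c_3a^2\sigma_1(\partial_\tau\varphi)^2$, with $\hat c_3=c_3/(\sqrt2\epsilon M_{\rm pl}^2)$. We work to first order in $\hat c_3$ and to all orders in $\lambda$. By \eqref{K},
\begin{align}
\langle\sigma_1(\tau)\varphi(0)\rangle'=\frac{xK_1(x)}{2k^3}~,\qquad
\langle\partial_\tau\varphi(\tau)\varphi(0)\rangle'=\frac{kV(x)}{2k^3}~,\qquad V=-xK_0-\lambda K_1~.
\end{align}
The in-in formula gives
\begin{align}\label{B}
\langle\varphi_{\mathbf k_1}\varphi_{\mathbf k_2}\varphi_{\mathbf k_3}\rangle'
=\frac{\hat c_3}{2(k_1k_2k_3)^2}\sum_{\rm cyclic}{\rm Im}\int_0^\infty\frac{dy}{y}\,V(k_1y)V(k_2y)K_1(k_3y)~.
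\end{align}
The contour is tilted into the upper half plane. Each leg carries its own value of $\gamma$, and $K_0$ and $K_1$ are even in $\gamma$.

Let $\eta_j=x^{1/2+i\nu_j}[e_j+O(x)]$, $j=1,2$, be the oscillating Frobenius solutions. Together with their conjugates, $\psi$ and $\tilde\psi$, they form a basis. Since $\tilde\psi_0(0)=1$, Eqs.~\eqref{Rdef} and \eqref{ImK} imply
\begin{align}\label{Klate}
K=(c+i)\psi+R\,\tilde\psi+\sum_{j=1,2}\big(\cA_j\eta_j+\bar\cA_j\bar\eta_j\big)~,\qquad c\in\mathbb R~.
\end{align}
For $r=k_3/k_1\to0$, the soft leg in \eqref{B} has $K_1\simeq\cA_1x^{1/2+i\nu_1}+{\rm c.c.}$ and $V\simeq-\lambda K_1$. Hence
\begin{align}\label{squeezed}
\langle\varphi_{\mathbf k_1}\varphi_{\mathbf k_2}\varphi_{\mathbf k_3}\rangle'
=\frac{\hat c_3}{2k_1^3k_3^3}\Big\{r^{3/2}\,{\rm Im}\big[\cA_1(\theta_3)\,\mathcal H(\theta_1)\,r^{i\nu_1}\big]+O(r^2)\Big\}~,
\end{align}
where $\mathcal H=I_+-\bar I_-$ and $I_\pm=\int_0^\infty dx\,x^{-1/2\pm i\nu_1}V(V-2\lambda K_1)$. These integrals converge and involve only the hard modes. The dependence on the direction of the soft mode, which is the observable proposed in~\cite{Chua}, lies entirely in $\cA_1$. The solution $\eta_2$ enters $K_1$ one power of $x$ later, so $\cA_2$ sources a second frequency $\nu_2$ at order $r^{5/2}$.

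The moduli of $\cA_1$ and $\cA_2$ require no further integration. In Appendix~\ref{appD} we continue $K$ halfway around $x=0$ and obtain two sum rules,
\begin{align}
\nu_1\sinh(2\pi\nu_1)|\cA_1|^2+\nu_2\sinh(2\pi\nu_2)|\cA_2|^2&=2R_\parallel\sinh^2\pi\Lambda~,\label{sum1}\\
\nu_2\sinh(\pi\nu_2)|\cA_2|^2-\nu_1\sinh(\pi\nu_1)|\cA_1|^2&=\tfrac12Rc~.\label{sum2}
\end{align}
The constant $c$ comes from the same recurrence \eqref{rec}:
\begin{align}\label{c}
c=\frac{\pi\lambda^2}{4\Lambda}\,{\rm Im}\big(\bar{\tilde\beta}\beta\big)=\frac{\pi\lambda^2}{2}\lim_{n\to\infty}(u_n\tilde v_n-\tilde u_nv_n)~.
\end{align}
Solving the sum rules, we get
\begin{align}\label{clock}
\boxed{\,|\cA_1|^2=\frac{2R_\parallel\sinh^2\pi\Lambda-Rc\cosh\pi\nu_2}{2\nu_1\sinh\pi\nu_1\,(\cosh\pi\nu_1+\cosh\pi\nu_2)}~,\qquad
|\cA_2|^2=\frac{2R_\parallel\sinh^2\pi\Lambda+Rc\cosh\pi\nu_1}{2\nu_2\sinh\pi\nu_2\,(\cosh\pi\nu_1+\cosh\pi\nu_2)}\,}~.
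\end{align}

As a check, take $\gamma=0$ and small $\lambda$, so that $\cA_2=0$. Then $c\simeq-\frac{\pi\lambda^2}{2}\sum_{l\ge0}(-1)^lP(l)=-\pi^2\lambda^2/(2\cosh\pi\nu_1)$. The two sum rules separately give the same value, $|\cA_1|^2\simeq\pi^2\lambda^2/(2\nu_1\sinh2\pi\nu_1)$.

Equation~\eqref{sum1} also implies, for all parameters,
\begin{align}
|\cA_j|^2\le\frac{2R\sinh^2\pi\Lambda}{\nu_j\sinh2\pi\nu_j}~.
\end{align}
For large $\nu_j$ and $\Lambda$ the Boltzmann factor in this bound on $|\cA_j|$ is $e^{-\pi(\nu_j-\Lambda)}$. The electric field and the mixing thus act as chemical potentials that add in quadrature. For $\cE=0$ and $\lambda\gg m$ it becomes $e^{-\pi\nu_1/2}$, in line with the halved suppression found in~\cite{BPR}.

In the strong-field limit, Appendix~\ref{appB} shows that $\beta$ and $\tilde\beta$ are bounded, so $Rc=O(g)$. The terms with $c$ in \eqref{clock} are then exponentially small compared with the others. Using $\nu_1=\nu+2g+o(1)$ and $\Lambda=\nu+(g-\xi)/2+o(1)$, we find
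\begin{align}\label{strongclock}
|\cA_1|^2=\frac{\cN\,T}{\nu}\;\frac{e^{-\pi g}\,(1-e^{-\pi g})}{1+e^{2\pi g}}\,[1+o(1)]~,\qquad
|\cA_2|^2=e^{2\pi g}|\cA_1|^2\,[1+o(1)]~.
\end{align}
The soft amplitude is not monotonic in the mixing. The second factor in $|\cA_1|^2$ peaks near $g=0.11$ and then falls as $e^{-3\pi g}$. When conversion is complete, the created quanta appear in the power spectrum and none remain to drive the clock. Note that the squeezed limit in \eqref{squeezed} is taken before $\nu\to\infty$.

\section{Conclusion and Outlook}\label{concl}
We have extended the tree-level Schwinger imprints of~\cite{Chua} to all orders in the mixing. Equivalently, we have extended the strongly mixed power spectrum of~\cite{HMPS} to a charged field in an electric background. The power spectrum and the moduli of both soft clock amplitudes follow from one scalar recurrence. For generic parameters the answer is a convergent limit, and in a strong field it has a closed form.

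Several questions remain open.
\begin{itemize}
\item We have not evaluated the phases of $\cA_j$ or the hard factor $\mathcal H$. Both are needed for a complete bispectrum template.
\item In a Higgs realization of the broken $U(1)$, the gauge field fluctuations mix with $\sigma_2$. They lie outside \eqref{L2} and may change the result.
\item If charge is conserved, the imprint starts at one loop, and $\gamma$ varies with the direction of the loop momentum. We have not treated this case.
\end{itemize}

\appendix
\section{The Bessel Series at Early Times}\label{appA}
At large $n$ the coefficients in \eqref{rec} are $P=1/n+O(n^{-2})$ and $Q=4\Lambda^2/n+O(n^{-2})$. So $\omega_n=v_n+2i\Lambda u_n$ obeys
\begin{align}
\omega_{n+1}=(1+2i\Lambda/n)\,\omega_n+O(n^{-2})|\omega_n|~.
\end{align}
Since $|1+2i\Lambda/n|=1+O(n^{-2})$, the sequence is bounded, and the increments of $n^{-2i\Lambda}\omega_n$ are $O(n^{-2})$. Thus $\omega_n=\beta n^{2i\Lambda}+O(1/n)$, and the terms of $D$ are $O(n^{-3})$.

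Next, $|S_l(x)|\le2\sqrt{l+1}$ for $l\ge0$ and $x>0$. For $x\le2l+1$ this follows from $\sum_l(2l+1)j_l^2=1$. For $x\ge2l+1$ it follows because $S_l'^2+[1-l(l+1)/x^2]S_l^2$ is nondecreasing and tends to $1$. Dominated convergence then gives, for any $r_n=O(n^{-2})$,
\begin{align}\label{dom}
\sum_n(-1)^nr_nS_{2n+l_0}(x)=\Big(\sum_nr_n\Big)\sin\Big(x-\frac{\pi l_0}2\Big)+o(1)~,\qquad x\to\infty~.
\end{align}
The coefficients of $e_\perp\cdot\psi$ contain the factor $1/[l(l+1)]-1/[l(l+1)+C_2]$, so they are $O(n^{-3})$. For $s=0$, Eq.~\eqref{dom} gives $e_\perp\cdot\psi=(\gamma/\Lambda)D\sin x+o(1)$, which is the first formula in \eqref{d}. For $s=-1$ it gives a real multiple of $\cos x$.

The coefficients of $\psi_1$ decay more slowly: $Pv_n={\rm Re}(\beta n^{-1+2i\Lambda})+O(n^{-2})$. We compare them with Sonine's expansion (\cite{Watson}, \S5.21), which for $\mu=l_0+\frac12$ reads
\begin{align}
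\sqrt{\frac{\pi x}2}\Big(\frac x2\Big)^{i\Lambda}J_{\mu-i\Lambda}(x)
=\sum_{n\ge0}(-1)^n\frac{(\mu+2n)\,\Gamma(\mu+n)\,\Gamma(i\Lambda+n)}{n!\,\Gamma(i\Lambda)\,\Gamma(\mu-i\Lambda+n+1)}\,S_{2n+l_0}(x)~.
\end{align}
The fraction equals $2n^{-1+2i\Lambda}/\Gamma(i\Lambda)+O(n^{-2})$. The left side is $(x/2)^{i\Lambda}\sin(x-\pi l_0/2+i\pi\Lambda/2)+o(1)$ at large $x$. We set $l_0=1+s$, subtract the matching multiple of this series and its conjugate from $\psi_1$, and apply \eqref{dom} to the remainder:
\begin{align}
\psi_1=\frac\lambda4\Big[\beta\,\Gamma(i\Lambda)\Big(\frac x2\Big)^{i\Lambda}\cos\Big(x-\frac{\pi s}2+\frac{i\pi\Lambda}2\Big)+{\rm c.c.}\Big]
+{\rm const}\times\cos\Big(x-\frac{\pi s}2\Big)+o(1)~.
\end{align}
The constant must vanish by \eqref{BD}, because $e_1\cdot e_\perp=0$. For $s=0$, comparison with $\psi_1\simeq{\rm Im}[e^{ix}(d_+x^{i\Lambda}-d_-x^{-i\Lambda})]/\sqrt2$ gives the rest of \eqref{d}.

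For $s=-1$ we get $\tilde\psi={\rm Im}\sum_\alpha\tilde d_\alpha\chi^{(\alpha)}$. Here $\tilde d_\perp$ is imaginary, and $\tilde d_\pm$ are $i$ times the expressions in \eqref{d} with $\beta\to\tilde\beta$.

\section{The Strong-Field Limit}\label{appB}
Take $\gamma>0$, so that $\gamma=\nu-\xi/2$ and $\lambda^2=4g\nu$. Put $t=l+\frac12$. Attach $u_n$ to $t=2n+s+\frac12$ and $v_n$ to $t=2n+s+\frac32$. Then \eqref{rec} becomes
\begin{align}\label{rect}
&u(t+1)-u(t-1)=Pv(t)~,\qquad v(t+1)-v(t-1)=-Qu(t)~,\\
&P=\frac{2t}{t^2+\nu^2+\lambda^2}~,\qquad Q=\frac{2t\lambda^2}{t^2-1/4}+\frac{8t\gamma^2}{t^2+\nu^2}~.\nonumber
\end{align}
Define $\vartheta$ by $4\sin^2\vartheta=PQ$, that is,
\begin{align}\label{cos}
\cos^2\vartheta=\frac{1}{t^2+\nu^2+\lambda^2}\bigg[t^2+\nu^2-\frac{4\gamma^2t^2}{t^2+\nu^2}-\frac{\lambda^2}{4t^2-1}\bigg]~.
\end{align}
We split the $t$ axis using a large number $Z$. We let $\nu\to\infty$ first and $Z\to\infty$ afterwards. All estimates are uniform for bounded $g$ and $\xi$.

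\emph{1. The range $t^2\le Z\nu$.} Let $z_n=l(l+1)/\nu$ at $l=2n+s$, and $f_n=2\nu u_n$. Up to relative corrections $O(Z/\nu)$ in the coefficients,
\begin{align}
f_{n+1}-f_n=(z_{n+1}-z_n)\,v_n~,\qquad
v_n-v_{n-1}=-\frac{z_{n+1}-z_{n-1}}2\Big(1+\frac g{z_n}\Big)f_n~.
\end{align}
This is a difference scheme, with vanishing mesh, for
\begin{align}\label{coul}
f_{zz}+(1+g/z)f=0~,\qquad f(0)=0~,\quad f_z(0)=1~.
\end{align}
The factor $g/z_n$ is harmless, because $f_n/z_n$ is a weighted mean of earlier values of $v$. Gronwall's inequality gives $f_n\to f$ and $v_n\to f_z$. The function $f$ is a regular Coulomb wave (\cite{DLMF}, \S33.2), and at large $z$
\begin{align}\label{inner}
f=N_g\sin\Big[z+\frac g2\ln2z-\arg\Gamma\Big(1+\frac{ig}2\Big)\Big]+O(1/z)~,\qquad N_g^2=\frac{1-e^{-\pi g}}{\pi g}~.
\end{align}

\emph{2. The ranges $\sqrt{Z\nu}\le t\le\nu-Z\sqrt\nu$ and $t\ge\nu+Z\sqrt\nu$.} Here $0<\vartheta<\pi/2$. Consider the WKB solutions
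\begin{align}
u=F\sin\Theta~,\quad v=G\cos\Theta~,\qquad \Theta_t=\vartheta~,\qquad
F^2=\frac{\sqrt{P/Q}}{\cos\vartheta}~,\quad G^2=\frac{\sqrt{Q/P}}{\cos\vartheta}~,
\end{align}
with an arbitrary additive constant in $\Theta$. Two of them whose phases differ by $\pi/2$ have discrete Wronskian $FG\cos\vartheta=1$ at leading order.

Insert the complex form $u=Fe^{i\Theta}$, $v=iGe^{i\Theta}$ in \eqref{rect} and Taylor expand. The terms without derivatives cancel. In the first equation the first-derivative terms have modulus $|2F_t\cos\vartheta-F\vartheta_t\sin\vartheta|=\frac12F\cos\vartheta\,|\partial_t\ln(Q/P)|$, and the second equation is analogous. By variation of constants, the relative change per step in the coefficients of a true solution is bounded by a constant times
\begin{align}
\Big|\partial_t\ln\frac QP\Big|+\frac1{\cos\vartheta}\bigg[|\vartheta_{tt}|+\vartheta_t^2+\sum_{Y=F,G}\frac{|Y_{tt}|+|\vartheta_tY_t|}{Y}\bigg]
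=O\Big(\frac\nu{t^3}+\frac\nu{|t-\nu|^3}\Big)~.
\end{align}
The last estimate follows by differentiating \eqref{rect} and \eqref{cos}. Its sum over both ranges is $O(1/Z)$, so the WKB form holds to this accuracy.

In the lower range, expanding \eqref{cos} gives
\begin{align}
\vartheta=2\arctan\frac t\nu+\frac{g\,(\nu^2-t^2)}{t\,(\nu^2+t^2)}-\frac{\xi t}{\nu^2-t^2}+O\Big(\frac\nu{t^3}+\frac\nu{(\nu-t)^3}\Big)~.
\end{align}
We integrate this and match to \eqref{inner} at $t^2=Z\nu$, where $G^2\simeq F^{-2}\simeq2\nu$. The solution is $N_g/\sqrt{2\nu}$ times the WKB solution with
\begin{align}\label{Theta}
\Theta=2t\arctan\frac t\nu-\nu\ln\Big(1+\frac{t^2}{\nu^2}\Big)+g\ln\frac{t\sqrt{2/\nu}}{1+t^2/\nu^2}+\frac\xi2\ln\Big(1-\frac{t^2}{\nu^2}\Big)-\arg\Gamma\Big(1+\frac{ig}2\Big)+O(1/Z)~.
\end{align}

\emph{3. The range $|t-\nu|\le Z\sqrt\nu$.} Eliminating $v$, the sequence $y=(-1)^nu$ obeys
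\begin{align}
\frac{y(t+2)-y(t)}{P(t+1)}-\frac{y(t)-y(t-2)}{P(t-1)}+\Big[\frac2{P(t+1)}+\frac2{P(t-1)}-Q(t)\Big]y(t)=0~.
\end{align}
At fixed $Z$ we have $P_t/P=O(\nu^{-3/2})$, $P_{tt}/P=O(\nu^{-2})$ and $\cos^2\vartheta=[\xi\nu+(t-\nu)^2]/\nu^2+O(\nu^{-3/2})$. In the variable $X=\sqrt{2/\nu}\,(t-\nu)$ the scheme therefore converges to Weber's equation,
\begin{align}
y_{XX}+\Big(\frac{X^2}4+\frac\xi2\Big)y=0~.
\end{align}
Its connection formulas (\cite{DLMF}, \S12.14) are expressed through
\begin{align}
\Omega=\frac{X^2}4+\frac\xi2\ln|X|+\frac\pi4-\frac12\arg\Gamma\Big(\frac12+\frac{i\xi}2\Big)~,\qquad q=\sqrt{1+\cN}-\sqrt\cN~.
\end{align}
From $X\to-\infty$ to $X\to+\infty$, apart from the common factor $|X|^{-1/2}$, $\sin\Omega$ continues to $q\cos\Omega$ and $\cos\Omega$ continues to $q^{-1}\sin\Omega$.

The incoming solution is proportional to $|X|^{-1/2}\sin(\Theta-\pi n)$, with $n=(t-s-\frac12)/2$. Expanding \eqref{Theta} about $t=\nu$,
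\begin{align}
\Theta-\pi n&=-\nu\ln2+\frac{X^2}4+\frac g2\ln\frac\nu2+\frac\xi2\ln\Big(\sqrt{\frac2\nu}\,|X|\Big)-\arg\Gamma\Big(1+\frac{ig}2\Big)+\frac\pi4+\frac{\pi s}2\nonumber\\
&=\Omega+\delta~,\qquad \delta=\frac{\pi s-\Phi}2~,
\end{align}
up to $O(1/Z)$, with $\Phi$ as in \eqref{Phi}. The squared WKB amplitude is multiplied by $q^2\cos^2\delta+q^{-2}\sin^2\delta$. For $s=0$ this is $T$. For $s=-1$ it is $T$ with $\Phi\to\Phi+\pi$.

\emph{4. The limit $t\to\infty$.} Here $G^2\to2\Lambda$ and $F^2\to1/(2\Lambda)$. Since $\Lambda/\nu\to1$, we get $|\beta|^2=N_g^2T\,[1+o(1)]$, and $\tilde\beta$ is bounded as well. Equation~\eqref{main} then gives $R_\parallel=\pi gN_g^2T\,[1+o(1)]$, as claimed.

\emph{5. The sum $D$.} Using $Qu_n=v_{n-1}-v_n$, its $n$th term can be written so that
\begin{align}
D=1-\sum_{n\ge1}h_n(v_{n-1}-v_n)~,\qquad h_n=\frac{\lambda^2C_2}{\lambda^2C_2+8\Lambda^2n(2n+1)}~.
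\end{align}
The $h_n$ decrease, and $h_n\to g/(g+z)$ in the first range. That range therefore contributes $g\int_0^Zf\,dz/z$ to the sum.

For the rest we sum by parts. We have $h_n=O(1/Z)$ there, and $v_n=O(1)$ outside $\nu/2<t<2\nu$. Inside this interval $v_n=O(\nu^{1/4})$ but $h_n=O(1/\nu)$. The rest is thus $O(1/Z)+o(1)$.

Finally, let $U(p)=\int_0^\infty e^{-pz}f\,dz/z$. The Laplace transform of \eqref{coul} is $-(1+p^2)U_p=1-gU$, with $U(\infty)=0$. So $1-gU=e^{g(\arctan p-\pi/2)}$, and $D\to1-gU(0)=e^{-\pi g/2}$. With $\gamma/\Lambda\to1$, this completes the derivation of \eqref{strong}.

\section{A Check at Weak Mixing}\label{appC}
At first order in $\lambda$, the combination $\phi=(\psi_1-\psi_2)/\sqrt2$ obeys
\begin{align}
\phi''+\Big(1+\frac{2\gamma}x+\frac{C_2}{x^2}\Big)\phi=-\frac{\lambda\sin x}{\sqrt2\,x}~.
\end{align}
The normalized homogeneous mode is $h=e^{-\pi\gamma/2}W_{\kappa,i\nu}(-2ix)$, with $\kappa=i\gamma>0$ on the imaginary axis. The Wronskian of $h$ and $\phi$ gives $|d_+|=(|\lambda|/\sqrt2)\,|\int_0^\infty h\sin x\,dx/x|$. The boundary term proportional to $x^{i\gamma}$ belongs to the $e_\perp$ channel, and is removed by continuing from ${\rm Re}\,\kappa<0$. The integrals are (\cite{DLMF}, \S13.23)
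\begin{align}
\int_0^\infty\frac{dz}z\,e^{-z/2}W_{\kappa,i\nu}(z)=\frac{\pi/\cosh\pi\nu}{\Gamma(1-\kappa)}~,\qquad
\int_0^\infty\frac{dz}z\,e^{z/2}W_{\kappa,i\nu}(z)=\frac{(\pi/\cosh\pi\nu)\,\Gamma(-\kappa)}{\Gamma(\frac12+i\nu-\kappa)\Gamma(\frac12-i\nu-\kappa)}~.
\end{align}
Comparing with \eqref{d}, we find for any $\nu$ and $\gamma>0$
\begin{align}
|\beta|^2_{\lambda\to0}&=1+2\cN_0-2\sqrt{\cN_0(1+\cN_0)}\cos\Phi_0~,\\
\cN_0&=\frac{\sinh^2\pi\gamma}{\cosh^2\pi\nu}~,\qquad
\Phi_0=\arg\frac{\Gamma(\frac12+i\nu+i\gamma)\,\Gamma(\frac12-i\nu+i\gamma)}{\Gamma(i\gamma)\,\Gamma(1+i\gamma)}~.\nonumber
\end{align}
For $\gamma=\nu-\xi/2$ and $\nu\to\infty$, Stirling's formula gives $\cN_0\to\cN$ and $\Phi_0=2\nu\ln2+\frac\xi2\ln\frac\nu2-\arg\Gamma(\frac12+\frac{i\xi}2)+o(1)$. This reproduces \eqref{T} and \eqref{Phi} at $g=0$.

\section{Sum Rules for the Clock Signal}\label{appD}
The matrix $\mathsf Z={\rm diag}(1,-1,1)$ anticommutes with $\mathsf B$ and commutes with $\mathsf C$. Hence $(M\chi)(x)=\mathsf Z\chi(e^{i\pi}x)$ maps solutions of \eqref{eom} to solutions. We evaluate two Wronskians of $MK$, first at early times and then at late times.

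Since $\mathsf Ze_\pm=e_\mp$ and $\mathsf Ze_\perp=e_\perp$, Eq.~\eqref{BD} gives $M\chi^{(\pm)}=e^{\mp\pi\Lambda}\bar\chi^{(\mp)}$ and $M\chi^{(\perp)}=\bar\chi^{(\perp)}$. By \eqref{d}, $d_\perp$ is real, $d_+d_-=R_\parallel/(2\cosh\pi\Lambda)$ and $|d_\pm|^2=e^{\mp\pi\Lambda}d_+d_-$. Therefore
\begin{align}\label{early}
W[K,MK]&=-2i\big(d_\perp^2+2d_+d_-\cosh\pi\Lambda\big)=-2iR~,\nonumber\\
W[\overline{MK},MK]&=-2i\big(d_\perp^2+2d_+d_-\cosh3\pi\Lambda\big)=-2i\big(R+4R_\parallel\sinh^2\pi\Lambda\big)~.
\end{align}

The late-time basis diagonalizes $M$. From $S_l(-x)=(-1)^{l+1}S_l(x)$ we get $M\psi=-\psi$ and $M\tilde\psi=\tilde\psi$. The leading powers of $\eta_j$ give
\begin{align}
M\eta_j=\varepsilon_je^{-\pi\nu_j}\eta_j~,\qquad M\bar\eta_j=\varepsilon_je^{\pi\nu_j}\bar\eta_j~,\qquad\varepsilon_1=-i~,\quad\varepsilon_2=i~.
\end{align}
The only nonzero pairings are $W[\tilde\psi,\psi]=1$ and $W[\bar\eta_j,\eta_j]=2i\nu_j$. The others vanish because they are constant but their expansions at $x=0$ have no constant term. From \eqref{Klate},
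\begin{align}\label{late}
W[K,MK]&=-2R(c+i)-4\nu_1\sinh(\pi\nu_1)|\cA_1|^2+4\nu_2\sinh(\pi\nu_2)|\cA_2|^2~,\nonumber\\
W[\overline{MK},MK]&=-2iR-4i\sum_j\nu_j\sinh(2\pi\nu_j)|\cA_j|^2~.
\end{align}
Equating \eqref{early} and \eqref{late} gives \eqref{sum1} and \eqref{sum2}.

It remains to find $c$. Equations~\eqref{Klate} and \eqref{BD} give $c+i=W[\tilde\psi,K]=-\sum_\alpha\bar{\tilde d}_\alpha d_\alpha$. The $\perp$ term is imaginary. The other two, by Appendix~\ref{appA}, sum to
\begin{align}
\frac{i\lambda^2}8|\Gamma(i\Lambda)|^2\big(e^{-\pi\Lambda}\bar{\tilde\beta}\beta+e^{\pi\Lambda}\tilde\beta\bar\beta\big)~.
\end{align}
The real part of this expression is \eqref{c}.

\end{document}
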